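\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stability and convergence of high order absorbing boundary conditions for the wave equation\\ in domains with edges and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a wave problem in an unbounded domain is truncated to a box, the boundary can be closed by local absorbing conditions of high order, such as those of Engquist and Majda, Higdon, or Hagstrom and Warburton. Normal mode analysis gives stability and error estimates for these conditions on a plane boundary. At a corner, however, the known time domain estimates require more derivatives as the order increases, and they do not give convergence. In this paper, we prove an estimate in the physical energy norm for a box in any space dimension. It loses no derivatives, and its constant is independent of the order and of the parameters in the boundary conditions. We also bound the error by a scalar reflection coefficient. It follows that the Engquist--Majda conditions converge in a box, and that complete radiation boundary conditions reach a tolerance $\varepsilon$ up to time $T$ with an order that is polylogarithmic in $T$ and $1/\varepsilon$. The latter result also holds with an inhomogeneous medium inside the box. The analysis decomposes the problem into one dimensional problems with complex shifts of the Laplace variable.
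\end{abstract}

\section{Introduction}
Simulations of waves in unbounded domains need an artificial boundary. Engquist and Majda \cite{EM} introduced a hierarchy of local conditions for this purpose, and Higdon \cite{Higdon} wrote and generalized them as products of first order operators. The complete radiation boundary conditions of Hagstrom and Warburton \cite{HW09} add a damping term to each factor, so that evanescent waves are absorbed as well. In all these families the accuracy is controlled by the order of the condition. A useful stability estimate should therefore be uniform in the order.

For a plane boundary the theory is well developed. Well-posedness has been studied by normal mode analysis \cite{EM,Higdon,TH} and by the energy method \cite{HJ}. Recent work includes a Kreiss stability analysis of the Hagstrom--Warburton conditions for Maxwell's equations \cite{LSVX}. Error estimates are found in \cite{DJ,HW09}. In particular, with complete radiation boundary conditions the order needed for a tolerance $\varepsilon$ grows essentially like $\log(1/\varepsilon)\log(T/\delta)$, where $T$ is the final time and $\delta$ is the distance from the sources to the boundary \cite{HW09}.

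In computations the domain is usually a box, and well-posedness of a hyperbolic problem at each face does not in general imply well-posedness at a corner \cite{Osher}. Bamberger, Joly and Roberts \cite{BJR} solved the corner problem for the second order condition in two dimensions. Corner closures of arbitrary order were constructed in \cite{Collino,HW04,GL}. The closest earlier analysis is by Vacus \cite{Vacus}, who proved that the corner problem has a unique smooth solution, and derived corner conditions that select it. The energies in that work are of higher order than the boundary condition, so they give no control as the order tends to infinity. Hagstrom and Kim \cite{HK} analyze complete radiation boundary conditions with corners for the Helmholtz equation, that is, at a fixed frequency. For the related corner problem for perfectly matched layers, see \cite{HR}. To our knowledge, two questions have remained open in the time domain. Is the problem in a box stable in the energy norm, uniformly in the order? Does its solution converge to the free space solution, and at what rate?

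In this paper, we answer both questions for the wave equation in any dimension. Theorem \ref{thm_stab} gives the uniform stability estimate, and Theorem \ref{thm_err} bounds the error by a reflection coefficient. Corollaries \ref{cor_EM} and \ref{cor_CRBC} give explicit convergence rates, and Theorem \ref{thm_medium} allows variable coefficients inside the box.

The starting point is an idea of Wang, Nissen and Kreiss \cite{WNK}, who studied truncation errors of difference schemes along boundaries and at corners. They diagonalize the tangential operator and obtain one dimensional problems in which $s^2$ is replaced by $s^2+\lambda$, $\lambda\geq0$, where $s$ is the Laplace variable. They then show that this shift does not weaken the one dimensional estimate. Their diagonalization needs a symmetrizable tangential operator, which we do not have when the neighbouring faces absorb. We therefore diagonalize only the directions that take no part in a given reflection. In the remaining directions we integrate over a line of complex shifts, and we extend the shift lemma of \cite{WNK} to these. Some of the complex shifts are not absorbed by the boundary conditions. The key observation is that they cannot occur in all directions at once.

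Two classical tools enter as well. One is the representation of the inverse of a sum of commuting operators by an integral \cite{DG}; the tensor product structure of absorbing closures has been used at fixed frequency, for instance in \cite{KP}. The other is Carleson's embedding theorem \cite{Carleson}, which is what prevents a loss of derivatives.

The paper is organized as follows. Section \ref{sec_analysis} contains the stability and accuracy analysis. In Section \ref{sec_abc} we apply it to specific boundary conditions and relate it to their formulation with auxiliary functions. Inhomogeneous media are treated in Section \ref{sec_medium}, and we conclude in Section \ref{sec_conclusion}. The lemmas are proved in the appendices.

\section{Stability and accuracy analysis for the wave equation in a box}\label{sec_analysis}
Let $\Omega=(0,W_1)\times\cdots\times(0,W_d)$ and $W=\min_jW_j$. For $0\leq\delta<W/2$ we write $\Omega_\delta=\prod_j(\delta,W_j-\delta)$. We consider
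\begin{equation}\label{wave}
u_{tt}=\Delta u+f\quad\text{in }\Omega,\qquad u=0\quad\text{for }t\leq0,
\end{equation}
and impose on each face the boundary condition
\begin{equation}\label{abc}
\prod_{k=1}^N\left(a_k\partial_t+\sigma_k+\partial_n\right)u=0,
\end{equation}
where $\partial_n$ is the outward normal derivative.

\begin{assumption}\label{ass}
On every face, $a_k>0$ and $\sigma_k\geq0$. The order $N$ and the parameters may differ from face to face. The source $f$ belongs to $C_c^\infty(\Omega_\delta\times(0,\infty))$.
\end{assumption}

The value $\delta=0$ is allowed. By a solution we mean a function in $C^\infty(\overline\Omega\times\mathbb R)$. As in \cite{Vacus}, smoothness up to the edges and corners takes the place of separate corner conditions. We return to these conditions in Section \ref{sec_aux}.

\begin{lemma}\label{lem_unique}
A solution of \eqref{wave}, \eqref{abc} is determined for $t\leq T$ by the values of $f$ for $t\leq T$.
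\end{lemma}
The proof, which follows the approach of \cite{Vacus}, is in Appendix \ref{app_unique}.

We write $\|\cdot\|$ for the L$_2$ norm and for the induced operator norm, and we set
\[
\|u\|_E^2=\|u_t\|^2_{L_2(\Omega)}+\|\nabla u\|_{L_2(\Omega)}^2 .
\]
The solution of the wave equation in $\mathbb R^d$ with the same source is denoted by $u_\infty$. Unless otherwise stated, $K$ is a constant that depends only on $d$ and may change from line to line.

For complex $s$ and $\zeta$ with positive real parts, we define with principal square roots
\begin{equation}\label{munu}
\nu=\sqrt{s\zeta},\qquad \mu=\frac{\nu}{s}=\sqrt{\zeta/s},\qquad \alpha_k=a_ks+\sigma_k .
\end{equation}
The reflection coefficient of a face is
\begin{equation}\label{refl}
r(s,\nu)=-\prod_{k=1}^N\frac{\alpha_k-\nu}{\alpha_k+\nu}.
\end{equation}
At a plane boundary only the values $\zeta=s+|\xi|^2/s$ occur, where $\xi$ is the real tangential wave vector. Then $\nu^2=s^2+|\xi|^2$, and \cite[Lemma 2]{WNK} states that $\Re\nu\geq\Re s$. The following lemma extends this to all $\zeta$.

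\begin{lemma}\label{lem_shift}
If $\Re s>0$ and $\Re\zeta>0$, then $\Re\mu>0$ and
\begin{gather}
2\Re\mu\,\Re\nu=|\mu|^2\Re s+\Re\zeta,\label{shift1}\\
\Re\nu\geq\frac12\left(|\mu|\Re s+\frac{\Re\zeta}{|\mu|}\right)\geq\sqrt{\Re s\,\Re\zeta}.\label{shift2}
\end{gather}
Moreover, $\Re(\alpha_k\bar\nu)=a_k|s|^2\Re\mu+\sigma_k\Re\nu>0$, and
\begin{equation}\label{factor}
\left|\frac{\alpha_k-\nu}{\alpha_k+\nu}\right|^2=1-\frac{4\Re(\alpha_k\bar\nu)}{|\alpha_k+\nu|^2}<1 .
\end{equation}
\end{lemma}
The proof is in Appendix \ref{app_shift}. Given a final time $T$, we put $\eta=1/T$ and define
\begin{equation}\label{rho}
\rho=\sup|r(s,\nu)|\,e^{-\delta\Re\nu},
\end{equation}
where the supremum is over all faces and all $s,\zeta$ with
\begin{equation}\label{set}
\Re s\geq\eta,\qquad \Im s\geq0,\qquad \Re\zeta\geq\eta/d,\qquad \Im\zeta\leq\Im s .
\end{equation}
By Lemma \ref{lem_shift} we always have $\rho\leq1$. We can now state the main results.

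\begin{theorem}\label{thm_stab}
Under Assumption \ref{ass}, the problem \eqref{wave}, \eqref{abc} has a unique solution, and for every $T>0$
\begin{equation}\label{est_stab}
\int_0^T\|u\|_E^2\,dt\leq KT^2\left(1+\frac TW\right)^{2d}\int_0^T\|f\|^2\,dt .
\end{equation}
The constant $K$ depends only on $d$.
\end{theorem}

\begin{theorem}\label{thm_err}
Under Assumption \ref{ass}, for every $T>0$
\begin{equation}\label{est_err}
\int_0^T\|u-u_\infty\|_E^2\,dt\leq K\rho^2T^2\left(1+\frac TW\right)^{2d}\int_0^T\|f\|^2\,dt .
\end{equation}
\end{theorem}

Apart from the factor containing $T/W$, which accounts for repeated reflections between opposite faces, \eqref{est_stab} is the energy estimate in free space. Only the L$_2$ norm of $f$ appears, so the solution operator and both estimates extend by continuity to sources in L$_2$.

\subsection{Decomposition into one dimensional problems}\label{sec_decomp}
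A Laplace transform in time gives
\begin{equation}\label{helm}
(s^2-\Delta)U=F\quad\text{in }\Omega,\qquad \prod_k(\alpha_k+\partial_n)U=0\quad\text{on each face},
\end{equation}
with $U=\hat u$ and $F=\hat f$. We fix $s$ and one coordinate direction, and let $L$ be the corresponding side length. For $g\in C_c^\infty(\delta,L-\delta)$, consider
\begin{equation}\label{oned}
s\psi_\tau=\psi_{xx},\qquad \psi|_{\tau=0}=g,\qquad \prod_k(\alpha_k+\partial_n)\psi=0\quad\text{at }x=0,L .
\end{equation}
Here $\tau>0$ is an artificial variable. On the whole line, the solution is $E^\infty(\tau)g$, where $E^\infty(\tau)$ is the Fourier multiplier $e^{-\tau\xi^2/s}$.

Let $\zeta$ be the Laplace variable dual to $\tau$. The transformed equation is $\nu^2\tilde\psi-\tilde\psi_{xx}=sg$. With
\[
e_0(x)=e^{-\nu x},\quad e_1(x)=e^{-\nu(L-x)},\quad q=e^{-\nu L},\quad g_m=\int_0^Le_m\,g\,dx,
\]
its general solution is
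\begin{equation}\label{gensol}
\tilde\psi=\frac1{2\mu}\int_0^Le^{-\nu|x-x'|}g(x')\,dx'+\frac1{2\mu}(\beta_0e_0+\beta_1e_1).
\end{equation}
The first term is the transform of $E^\infty(\tau)g$. Let $r_0$ and $r_1$ be the reflection coefficients at $x=0$ and $x=L$. Since $g$ vanishes near both ends, the boundary conditions are equivalent to the boundary system
\begin{equation}\label{BS}
\beta_0=r_0(g_0+q\beta_1),\qquad \beta_1=r_1(g_1+q\beta_0).
\end{equation}
Its determinant $1-r_0r_1q^2$ is nonzero by Lemma \ref{lem_shift}. Solving \eqref{BS}, we find that the second term in \eqref{gensol} is
\begin{equation}\label{Dtilde}
\tilde D(\zeta)g=\frac1{2\mu}\sum_{l,m=0}^1\gamma_{lm}\,g_m\,e_l,\qquad |\gamma_{lm}|\leq\frac{|r_m|}{1-e^{-2L\Re\nu}} .
\end{equation}
The reflected wave and the solution of \eqref{oned} are then given by
\begin{equation}\label{Ddef}
D(\tau)g=\frac1{2\pi i}\int_{\Re\zeta=c}e^{\tau\zeta}\tilde D(\zeta)g\,d\zeta,\qquad E(\tau)=E^\infty(\tau)+D(\tau).
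\end{equation}
We use a subscript $j$ for these operators acting in the variable $x_j$.

\begin{lemma}\label{lem_rep}
The function $D(\tau)g$ is smooth, independent of $c>0$, and zero for $\tau\leq0$. For $F$ a product of functions in $C_c^\infty(\delta,W_j-\delta)$, the function
\begin{equation}\label{rep}
R(s)F=\frac1s\int_0^\infty e^{-s\tau}E_1(\tau)\cdots E_d(\tau)F\,d\tau
\end{equation}
solves \eqref{helm}. The operator $R(s)$ extends by linearity and continuity to $C_c^\infty(\Omega_\delta)$, where it still solves \eqref{helm}, and it is analytic for $\Re s>0$. For every $p$ there is a $p'$ such that $\|R(s)F\|_{C^p(\overline\Omega)}\leq C\|F\|_{C^{p'}}$, uniformly for $\Re s\geq\eta$ and for $F$ supported in a fixed compact set.
\end{lemma}
The proof is in Appendix \ref{app_rep}, where we also show that finite sums of products are dense.

We insert $E_j=E_j^\infty+D_j$ in \eqref{rep} and expand the product. The term without any $D_j$ is the free space solution $R_\infty(s)F=(s^2-\Delta)^{-1}F$. Hence
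\begin{equation}\label{expand}
R(s)F-R_\infty(s)F=\sum_{\emptyset\neq S\subset\{1,\dots,d\}}U_S ,
\end{equation}
where $U_S$ has the factor $D_j$ for $j\in S$ and $E_j^\infty$ for $j\notin S$. In three dimensions, $|S|=1,2,3$ correspond to faces, edges and corners.

The function $U_S$ is defined for all real $x_j$, $j\notin S$, and we diagonalize these directions by the Fourier transform. With $\xi$ the dual variable and a check denoting the transform,
\begin{equation}\label{US}
\check U_S=\frac1s\int_0^\infty e^{-\tau\zeta_+}\prod_{j\in S}D_j(\tau)\check F\,d\tau,\qquad \zeta_+=s+\frac{|\xi|^2}{s}.
\end{equation}
If $S$ contains every direction, there is no transform and we set $\xi=0$.

\subsection{Estimates for one dimensional problems}\label{sec_1d}
We need bounds for the reflected wave, and also for the part of it that comes from a subset of the line $\Re\zeta=c$. For an interval $Y\subset\mathbb R$, let
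\begin{equation}\label{Hdef}
H(\tau)=\frac1{2\pi}\int_Ye^{iy\tau}\tilde D(c+iy)\,dy,\qquad M=\sup_{y\in Y}\max_{l,m}|\gamma_{lm}|\,e^{-\delta\Re\nu}.
\end{equation}
We regard $\tilde D$ and $H$ as operators from $L_2(\delta,L-\delta)$ to $L_2(0,L)$. For $Y=\mathbb R$ we have $H(\tau)=e^{-c\tau}D(\tau)$.

\begin{lemma}\label{lem_1d}
Let $\Re s>0$ and $c>0$. There is an absolute constant $K$ such that, for $y\in Y$,
\begin{equation}\label{b0}
\|\tilde D(c+iy)\|\leq\frac{KM}{c},\qquad \|\partial_x\tilde D(c+iy)\|\leq\frac{KM|s|}{\sqrt{c\Re s}},
\end{equation}
and
\begin{align}
\sup_{\tau\in\mathbb R}\|H(\tau)\|&\leq KM,\label{b1}\\
\int_{\mathbb R}\|H(\tau)g\|^2d\tau\leq\frac{KM^2}{c}\|g\|^2,\qquad\int_{\mathbb R}\|H(\tau)^*h\|^2d\tau&\leq\frac{KM^2}{c}\|h\|^2,\label{b2}\\
\int_{\mathbb R}\|\partial_xH(\tau)g\|^2d\tau&\leq\frac{KM^2|s|^2}{\Re s}\|g\|^2 .\label{b3}
\end{align}
\end{lemma}
The proof is in Appendix \ref{app_1d}. By Fubini's theorem, the same bounds hold when the operators act in one variable on functions of several variables.

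Suppose now that $\Re s\geq\eta$ and $c\geq\eta/d$. Then $\Re\nu\geq\eta/\sqrt d$ by \eqref{shift2}. Since $1/(1-e^{-z})\leq1+1/z$ for $z>0$, it follows from \eqref{Dtilde} that
\begin{equation}\label{Mbound}
M\leq\Lambda:=1+\frac{\sqrt d\,T}{2W},\qquad\text{and}\qquad M\leq\rho\Lambda\quad\text{if }\Im s\geq0\text{ and }Y=(-\infty,\Im s].
\end{equation}
For $y>\Im s$ we have no reason to expect a small reflection coefficient. Such values describe waves whose normal wave number exceeds the frequency, and the boundary conditions are not designed to absorb them.

\subsection{Accuracy analysis at edges and corners}\label{sec_corner}
We now show that every term in \eqref{expand} contains at least one small factor.

\begin{proof}[Proof of Theorems \ref{thm_stab} and \ref{thm_err}]
The main step is the estimate
\begin{equation}\label{main}
|s|\,\|(R-R_\infty)F\|+\|\nabla(R-R_\infty)F\|\leq K\rho\Lambda^dT\|F\|,\qquad\Re s\geq\eta,
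\end{equation}
where the norms on the left are over $\Omega$. By density we may assume that $F$ is a finite sum of products. By complex conjugation we may assume that $\omega=\Im s\geq0$.

Fix $S$ and $\xi$. From \eqref{US},
\begin{equation}\label{cdef}
c:=\frac{\Re\zeta_+}{|S|}=\frac{\Re s}{|S|}\left(1+\frac{|\xi|^2}{|s|^2}\right)\geq\frac\eta d,\qquad \Im\zeta_+=\omega\left(1-\frac{|\xi|^2}{|s|^2}\right)\leq\omega .
\end{equation}
We claim that
\begin{equation}\label{claim}
\|\check U_S\|\leq\frac{K\rho\Lambda^d}{|s|\,c}\|\check F\|,\qquad\|\partial_i\check U_S\|\leq\frac{K\rho\Lambda^d}{\sqrt{c\Re s}}\|\check F\|,\quad i\in S,
\end{equation}
with norms taken in the variables $x_j$, $j\in S$.

If $S=\{i\}$, then $\check U_S=s^{-1}\tilde D_i(\zeta_+)\check F$, and \eqref{claim} follows from \eqref{b0}, \eqref{Mbound} and \eqref{cdef}.

Let $|S|\geq2$, and put $H_j(\tau)=e^{-c\tau}D_j(\tau)$. Since $D_j$ vanishes for $\tau\leq0$,
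\begin{equation}\label{USH}
\check U_S=\frac1s\int_{\mathbb R}e^{-i\tau\Im\zeta_+}\prod_{j\in S}H_j(\tau)\check F\,d\tau .
\end{equation}
We split $H_j=H_j^-+H_j^+$, where $H_j^-$ and $H_j^+$ are given by \eqref{Hdef} with $Y=(-\infty,\omega]$ and $Y=(\omega,\infty)$, respectively. Then, with all indices in $S$,
\begin{equation}\label{tele}
\prod_jH_j=\prod_jH_j^++\sum_jH_j^-\prod_{l<j}H_l^+\prod_{l>j}H_l .
\end{equation}

The first term in \eqref{tele} contributes nothing to \eqref{USH}. To see this, take $\check F$ to be a product of functions $g^{(j)}(x_j)$, and fix $x$. Each function $\tau\mapsto(H_j^+(\tau)g^{(j)})(x_j)$ is the inverse Fourier transform of a bounded integrable function of $y$ that vanishes for $y\leq\omega$. The Fourier transform of their product is a convolution of these functions. It is continuous and vanishes for $y\leq|S|\omega$. The integral in \eqref{USH} evaluates it at $y=\Im\zeta_+\leq\omega\leq|S|\omega$, and so gives zero.

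Each remaining term in \eqref{tele} has the form $\prod_jG_j$, where $G_j$ is of the type \eqref{Hdef} with a constant $M_j$. One factor is an $H_j^-$, so $\prod_jM_j\leq\rho\Lambda^d$ by \eqref{Mbound}. Choose two different indices $i,i'\in S$. Operators in different variables commute. For $h\in L_2$, we therefore obtain from \eqref{b1}, the Cauchy--Schwarz inequality and \eqref{b2}
\begin{align*}
\int_{\mathbb R}\Big|\Big(\prod_jG_j\check F,h\Big)\Big|\,d\tau
&\leq K\prod_{j\neq i,i'}M_j\int_{\mathbb R}\|G_i\check F\|\,\|G_{i'}^*h\|\,d\tau\\
&\leq\frac{K\rho\Lambda^d}{c}\|\check F\|\,\|h\| .
\end{align*}
This proves the first bound in \eqref{claim}. For the second, we repeat the argument with $\partial_iH_i$ in place of $H_i$, and use \eqref{b3} for the factor $\partial_iG_i\check F$. The factor $1/c$ is then replaced by $|s|/\sqrt{c\Re s}$, as required.

By \eqref{cdef}, both $(|s|+|\xi|)/(|s|c)$ and $1/\sqrt{c\Re s}$ are bounded by $KT$. Thus \eqref{claim} controls $sU_S$ and all first derivatives of $U_S$. Plancherel's theorem in $\xi$ and a sum over $S$ give \eqref{main}.

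We return to physical time. For $\Re s\geq\eta$, all $C^p$ norms of $\hat f(s)$ decay faster than any power of $|s|$. By Lemma \ref{lem_rep}, the same is true for the analytic function $R(s)\hat f(s)$. Its inverse Laplace transform is therefore smooth, vanishes for $t\leq0$, and solves \eqref{wave}, \eqref{abc}. The solution is unique by Lemma \ref{lem_unique}. Parseval's relation on $\Re s=\eta$ turns \eqref{main} into
\[
\int_0^\infty e^{-2\eta t}\|u-u_\infty\|_E^2\,dt\leq K\rho^2\Lambda^{2d}T^2\int_0^\infty e^{-2\eta t}\|f\|^2\,dt .
\]
By Lemma \ref{lem_unique}, we may cut off $f$ smoothly in an arbitrarily short interval after $t=T$. Since $\eta T=1$, this proves \eqref{est_err}. Finally, \eqref{est_stab} follows from \eqref{est_err}, the bound $\rho\leq1$, and the energy inequality $\|u_\infty(t)\|_E\leq\int_0^t\|f\|\,dt'$.
\end{proof}

\section{High order absorbing boundary conditions}\label{sec_abc}
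Theorem \ref{thm_stab} applies to every member of the families mentioned in the introduction. To obtain convergence, it remains to estimate the scalar quantity $\rho$. In this section $0<\delta\leq T$. For $T<\delta$, no wave reaches the boundary.

\subsection{Engquist--Majda conditions}
The Engquist--Majda condition of order $N$ corresponds to $a_k=1$ and $\sigma_k=0$, see \cite{Higdon}.

\begin{corollary}\label{cor_EM}
With the Engquist--Majda condition of order $N$ on every face, \eqref{est_err} holds with
\[
\rho\leq\exp\left(-\sqrt{\frac{2N\delta}{d\,T}}\right).
\]
\end{corollary}
\begin{proof}
By \eqref{factor}, $|r|\leq\exp(-2N\Re\mu/|1+\mu|^2)$. On the set \eqref{set}, the identity \eqref{shift1} gives
\[
\Re\mu\,\Re\nu\geq\frac{\eta}{2d}(1+|\mu|^2)\geq\frac\eta{4d}|1+\mu|^2 .
\]
Hence the product of $2N\Re\mu/|1+\mu|^2$ and $\delta\Re\nu$ is at least $N\delta\eta/(2d)$. Their sum is then at least $\sqrt{2N\delta\eta/d}$.
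\end{proof}

\subsection{Complete radiation boundary conditions}
The conditions of Hagstrom and Warburton \cite{HW09} have parameters of the form
\begin{equation}\label{crbc}
0<a_k\leq1,\qquad\sigma_k=\frac{1-a_k^2}{T\,a_k}.
\end{equation}
We distribute the $a_k$ geometrically, an idea that goes back to Newman's rational approximation of $|x|$ \cite{Newman}. For a positive integer $n$, let
\begin{equation}\label{nodes}
a_k=2^{-(k-1)/n},\quad k=1,\dots,N,\qquad N\geq1+n\log_2\frac{nT}{\delta}.
\end{equation}

\begin{lemma}\label{lem_crbc}
With the parameters \eqref{crbc}, \eqref{nodes} on every face, $\rho\leq e^{-n/(108d^2)}$.
\end{lemma}
The proof is in Appendix \ref{app_crbc}. It uses the restriction $\Im\zeta\leq\Im s$ in \eqref{set}, and we have not tried to optimize the constant. Taking $n$ proportional to $\log(1/\varepsilon)+d\log(1+T/W)$ in Theorem \ref{thm_err} gives the following result.

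\begin{corollary}\label{cor_CRBC}
Let $0<\varepsilon\leq1/2$ and $\ell=\log\big((1+T/W)/\varepsilon\big)$. There are complete radiation boundary conditions of order
\[
N\leq K\ell\log\left(2+\frac{\ell\,T}{\delta}\right)
\]
such that, for all sources supported in $\Omega_\delta$,
\[
\int_0^T\|u-u_\infty\|_E^2\,dt\leq\varepsilon^2T^2\int_0^T\|f\|^2\,dt .
\]
\end{corollary}
This is the order required at a plane boundary, up to constants and the term $\log(1+T/W)$ in $\ell$.

\subsection{Auxiliary functions and corner conditions}\label{sec_aux}
In practice the high derivatives in \eqref{abc} are avoided by auxiliary functions. Let $N=2P$, and group the parameters into pairs $(a_k,\sigma_k)$ and $(a_k',\sigma_k')$, $k=1,\dots,P$. Write $A_k=a_k\partial_t+\sigma_k$ and $A_k'=a_k'\partial_t+\sigma_k'$. Following \cite{HW09}, one introduces solutions $\phi_0=u,\phi_1,\dots,\phi_P$ of the homogeneous wave equation near a face, with
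\begin{equation}\label{recursion}
(A_k+\partial_n)\phi_{k-1}=(A_k'-\partial_n)\phi_k,\quad k=1,\dots,P,\qquad\phi_P=0\text{ on the face}.
\end{equation}
Where several faces meet, the auxiliary functions carry one index for each face. The edge and corner conditions are obtained from these recursions by eliminating normal derivatives \cite{HW04,HW09}.

Any smooth solution of \eqref{recursion} satisfies \eqref{abc}. Indeed,
\[
\prod_k(A_k+\partial_n)(A_k'+\partial_n)u=\prod_k\big((A_k')^2-\partial_n^2\big)\phi_P .
\]
By the wave equation, $\partial_n^2$ can be replaced by time derivatives and tangential derivatives, so the right-hand side vanishes on the face. By Lemma \ref{lem_unique}, $u$ is then the solution in Theorem \ref{thm_stab}. The next lemma shows conversely that this solution has all the required auxiliary functions, so that it satisfies the edge and corner conditions.

\begin{lemma}\label{lem_aux}
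Let $\delta>0$, and let $\mathcal F$ be a nonempty set of mutually orthogonal faces. In the part of $\overline\Omega$ within distance $\delta/2$ of each face in $\mathcal F$, there are smooth solutions $\phi_{\mathbf k}$, $\mathbf k\in\{0,\dots,P\}^{\mathcal F}$, of the homogeneous wave equation with the following properties. They vanish for $t\leq0$, they satisfy \eqref{recursion} in each index, and $\phi_{\mathbf 0}=u$. The family belonging to a subset of $\mathcal F$ is obtained by setting the other indices to zero.
\end{lemma}
The proof is in Appendix \ref{app_aux}.

\section{Inhomogeneous media}\label{sec_medium}
The estimate \eqref{main} is uniform in the frequency. This allows us to place a scatterer inside the box by a perturbation argument. Consider
\begin{equation}\label{medium}
b(x)u_{tt}=\nabla\cdot(B(x)\nabla u)+f,\qquad u=0\quad\text{for }t\leq0,
\end{equation}
where $b$ is positive, $B$ is real symmetric positive definite, and both are smooth. We assume that $0<\delta<W/6$ and $\delta\leq T$, that $b=1$ and $B=I$ outside $\Omega_{3\delta}$, and that $f\in C_c^\infty(\Omega_{3\delta}\times(0,\infty))$. The medium may trap waves. In this section $u_\infty$ solves \eqref{medium} in $\mathbb R^d$, and constants may also depend on upper and lower bounds for $b$ and $B$.

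\begin{theorem}\label{thm_medium}
There is a constant $K_0$ such that, if $K_0(T/\delta)^{d+4}\rho\leq1/2$, then \eqref{medium}, \eqref{abc} has a unique solution, and
\[
\int_0^T\|u-u_\infty\|_E^2\,dt\leq K\rho^2T^2\left(\frac T\delta\right)^{2d+8}\int_0^T\|f\|^2\,dt .
\]
\end{theorem}

By Lemma \ref{lem_crbc}, the hypothesis holds and the right-hand side is at most $\varepsilon^2T^2\int_0^T\|f\|^2dt$ for complete radiation boundary conditions of order $N=O(\log^2(T/(\delta\varepsilon)))$. Some restriction on the time interval is to be expected, since for perfectly matched layers an interior heterogeneity can cause instability \cite{BKW}. The proof uses the gluing of resolvents by cutoff functions that is standard in scattering theory.

\begin{proof}[Proof of Theorem \ref{thm_medium}]
Choose $\chi\in C_c^\infty(\Omega_\delta)$ equal to one on $\Omega_{2\delta}$, and $\chi_0\in C_c^\infty(\Omega_{2\delta})$ equal to one on $\Omega_{3\delta}$. We can take their derivatives of order $p=1,2$ to be bounded by $K\delta^{-p}$.

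Let $\Re s\geq\eta$ and $\mathcal P=s^2b-\nabla\cdot B\nabla$. For $F\in L_2(\Omega_{2\delta})$, let $v=\mathcal P^{-1}F$ in $\mathbb R^d$. Testing the equation with $sv$ and taking real parts gives
\begin{equation}\label{venergy}
|s|\,\|v\|+\|\nabla v\|\leq KT\|F\| .
\end{equation}
On the support of $1-\chi$ we have $\mathcal P=s^2-\Delta$, and $(1-\chi)F=0$. Hence
\[
(1-\chi)v=R_\infty g,\qquad g=2\nabla\chi\cdot\nabla v+v\Delta\chi .
\]
Since $|s|\geq1/T$, \eqref{venergy} implies $\|g\|\leq K(T/\delta)^2\|F\|$.

By \eqref{main}, $R-R_\infty$ extends to $L_2(\Omega_\delta)$. The function $w=(R-R_\infty)g$ solves $(s^2-\Delta)w=0$ in $\Omega$, and since $\Lambda\leq KT/\delta$,
\begin{equation}\label{wbound}
|s|\,\|w\|+\|\nabla w\|\leq K\rho T(T/\delta)^{d+2}\|F\| .
\end{equation}
Put $U=v+(1-\chi_0)w$. Near $\partial\Omega$ it equals $Rg$, and in $\Omega$
\[
\mathcal PU=F+\mathcal KF,\qquad\mathcal KF=2\nabla\chi_0\cdot\nabla w+w\Delta\chi_0 .
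\]
The operator $\mathcal K$ acts on $L_2(\Omega_{2\delta})$ and is analytic in $s$. By \eqref{wbound}, $\|\mathcal K\|\leq K_0(T/\delta)^{d+4}\rho$ for a suitable $K_0$. Under the hypothesis we can therefore take $F=(I+\mathcal K)^{-1}\hat f$, and then $\|F\|\leq2\|\hat f\|$ and $\|F-\hat f\|\leq2\|\mathcal K\|\,\|\hat f\|$.

By interior elliptic regularity for $w$, every Sobolev norm of $\mathcal KF$ is bounded by a power of $|s|$ times $\|F\|$. Thus $F=\hat f-\mathcal KF$ is smooth, with norms that decay faster than any power of $|s|$. The same follows for $v$ and $g$ by elliptic regularity, and then for $w$ on $\overline\Omega$ by Lemma \ref{lem_rep}. Since $Rg$ satisfies the boundary conditions, the inverse Laplace transform of $U$ is a solution of \eqref{medium}, \eqref{abc}. Moreover,
\[
U-\hat u_\infty=\mathcal P^{-1}(F-\hat f)+(1-\chi_0)w .
\]
By \eqref{venergy} and \eqref{wbound},
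\[
|s|\,\|U-\hat u_\infty\|+\|\nabla(U-\hat u_\infty)\|\leq K\rho T(T/\delta)^{d+4}\|\hat f\| .
\]

It remains to prove uniqueness. By finite speed of propagation, a solution with $f=0$ vanishes in $\Omega_{2\delta}$ during a time interval of fixed positive length. During that interval it solves \eqref{wave}, so it vanishes everywhere by Lemma \ref{lem_unique}. Repeating this step gives uniqueness up to any time. The error estimate now follows from Parseval's relation as in Section \ref{sec_corner}.
\end{proof}

\section{Conclusion}\label{sec_conclusion}
We have shown that high order absorbing boundary conditions for the wave equation are stable in a box in the energy norm, uniformly in the order and in the parameters. The edges and corners cause no loss of derivatives. The proof reduces the problem to one dimensional problems with complex shifts, which are estimated by normal mode analysis and Carleson's embedding theorem.

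The second result is an error estimate by a scalar reflection coefficient. In a reflection from an edge or a corner, the imaginary parts of the shifts add up to at most the frequency, so at least one of the faces involved absorbs the wave. This gives convergence rates for the Engquist--Majda conditions and for complete radiation boundary conditions, also in the presence of an inhomogeneous medium.

The analysis concerns the continuous problem with sources inside the box, and the estimates are integrated in time. We do not give bounds for the auxiliary functions that are uniform in the order, and we do not analyze discretizations. The powers of $T/W$ and $T/\delta$ are probably not optimal.

\appendix
\section{Proof of Lemma \ref{lem_unique}}\label{app_unique}
\begin{proof}
Let $u$ be a solution with $f=0$ for $t\leq T$, and consider only such times. Let $V$ be the largest of $1$ and all the numbers $1/a_k$. Let $\mathcal B_j$ be the operator in \eqref{abc} for the face $x_j=W_j$, extended to the box by writing $\partial_j$ for $\partial_n$.

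The function $v=\mathcal B_1\cdots\mathcal B_du$ solves the homogeneous wave equation. It vanishes on each face $x_j=W_j$, because the operators $\mathcal B_i$, $i\neq j$, are tangential to that face. Consider the region
\[
Q=\{(x,t):\ t\geq0,\ Vt<x_j\leq W_j\text{ for all }j\}.
\]
Its moving sides travel inwards with speed $V\geq1$, so the energy method gives $v=0$ in $Q$.

The backward characteristics of each factor $a_k\partial_t+\sigma_k+\partial_j$ stay in $Q$ until they reach $t=0$, since $1/a_k\leq V$. We can therefore remove the factors one at a time, and obtain $u=0$ in $Q$. The same argument applies at each of the $2^d$ corners, and the corresponding regions cover $\overline\Omega$ for $t<W/(2V)$. Repeating this step in time proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{lem_shift}}\label{app_shift}
\begin{proof}
Let $\theta=\arg s$ and $\varphi=\arg\zeta$, both in $(-\pi/2,\pi/2)$. Then $\arg\nu=(\varphi+\theta)/2$ and $\arg\mu=(\varphi-\theta)/2$, so $\mu$ and $\nu$ have positive real parts. Adding the real parts of $\mu\nu=\zeta$ and $\bar\mu\nu=|\mu|^2s$ gives \eqref{shift1}. Since $\Re\mu\leq|\mu|$, \eqref{shift2} follows. The remaining statements follow from $s\bar\nu=|s|^2\bar\mu$ and $|\alpha_k+\nu|^2-|\alpha_k-\nu|^2=4\Re(\alpha_k\bar\nu)$.
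\end{proof}

\section{Proof of Lemma \ref{lem_rep}}\label{app_rep}
\begin{proof}
Integration by parts gives $|g_m|\leq|\nu|^{-p}\|\partial_x^pg\|_{L_1}$ for every $p$. Fix $c>0$. For $\Re s\geq\eta$ and $\Re\zeta\geq c$, the coefficients $\gamma_{lm}$ are bounded by \eqref{shift2} and \eqref{Dtilde}. Since $|\mu||\nu|^3=|s||\zeta|^2$,
\begin{equation}\label{crude}
|\partial_x^p\tilde D(\zeta)g|\leq C|s|^{-1}|\zeta|^{-2}\|\partial_x^{p+3}g\|_{L_1}.
\end{equation}
The function $\tilde D(\zeta)g$ is analytic in $\zeta$ and satisfies $s\zeta\tilde Dg=\partial_x^2\tilde Dg$. Hence $D(\tau)g$ is smooth, independent of $c$, zero for $\tau\leq0$, and solves $s\psi_\tau=\psi_{xx}$. Also $|e^{-\tau\xi^2/s}|\leq1$ for $\tau\geq0$, and so
\begin{equation}\label{crude2}
\|E(\tau)g\|_{C^p[0,L]}\leq Ce^{c\tau}\|g\|_{C^{p+3}},\qquad\tau\geq0 .
\end{equation}
The Laplace transform of $E(\tau)g$ is \eqref{gensol}. It satisfies the boundary conditions, whose coefficients do not depend on $\zeta$. Thus $E(\tau)g$ solves \eqref{oned}.

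Let $F$ be a product, and put $\Psi(\tau)=E_1(\tau)\cdots E_d(\tau)F$. Then $\Psi$ satisfies the boundary conditions on all faces, $s\Psi_\tau=\Delta\Psi$, and $\Psi(0)=F$. By \eqref{crude2} with $c=\eta/(2d)$, the integral \eqref{rep} converges in every $C^p$ norm, uniformly for $\Re s\geq\eta$. It is analytic in $s$, and
\[
\Delta RF=\int_0^\infty e^{-s\tau}\Psi_\tau\,d\tau=-F+s^2RF .
\]
Its $C^p$ norm is bounded by a constant times the product of the $C^{p+3}$ norms of the factors of $F$.

For a general $F\in C_c^\infty(\Omega_\delta)$, choose a cutoff in $C_c^\infty(\Omega_\delta)$ that is a product of functions of one variable and equals one on the support of $F$. Expand $F$ in a Fourier series on $\Omega$ and multiply by the cutoff. This writes $F$ as a series of products that converges with all derivatives. The Fourier coefficients decay faster than any power of the index, while the bound for each product grows only polynomially. We may therefore apply $R(s)$ term by term, and all the stated properties carry over.
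\end{proof}

\section{Proof of Lemma \ref{lem_1d}}\label{app_1d}
We use Carleson's embedding theorem \cite{Carleson} in the following form. Let $\lambda$ be a positive measure on $\Re\nu>0$ such that every square $\{0<\Re\nu<h,\ y<\Im\nu<y+h\}$ has measure at most $Ah$. Then, with an absolute constant $K$,
\[
\int\left|\int_0^\infty e^{-\nu x}g(x)\,dx\right|^2d\lambda(\nu)\leq KA\|g\|^2_{L_2(0,\infty)}.
\]

\begin{proof}
The line $\Re\zeta=c$ is mapped by \eqref{munu} onto a branch $\mathcal C$ of the hyperbola $\Re(\nu^2/s)=c$, which lies in $\Re\nu>0$. Horizontal and vertical lines meet $\mathcal C$ at most twice. Its length inside a square of side $h$ is therefore at most $4h$, and the theorem applies to arc length on $\mathcal C$ with $A=4$.

Put $g_m^\delta=e^{\delta\nu}g_m$ and $h_l=\int_0^Le_l\bar h\,dx$. These are Laplace transforms of translated or reflected copies of $g$ and $\bar h$, supported in $(0,\infty)$. Hence
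\begin{equation}\label{carl}
\int_{\mathcal C}|g_m^\delta|^2|d\nu|\leq K\|g\|^2,\qquad\int_{\mathcal C}|h_l|^2|d\nu|\leq K\|h\|^2 .
\end{equation}
We also record that $dy=2|\mu|\,|d\nu|$ on $\mathcal C$, and that
\[
\|e_l\|^2_{L_2(0,L)}\leq\frac1{2\Re\nu},\qquad\|e^{\delta\nu}e_m\|^2_{L_2(\delta,L-\delta)}\leq\frac1{2\Re\nu}.
\]

By \eqref{Dtilde}, $\|\tilde D\|\leq M/(|\mu|\Re\nu)$ for $y\in Y$. Differentiation in $x$ multiplies each $e_l$ by $\pm\nu$, where $|\nu|=|s||\mu|$. By \eqref{shift2},
\begin{equation}\label{three}
|\mu|\Re\nu\geq\frac c2,\qquad\Re\nu\geq\sqrt{c\Re s},\qquad\frac{|\mu|}{\Re\nu}\leq\frac2{\Re s}.
\end{equation}
The first two of these inequalities give \eqref{b0}.

Next,
\[
|(H(\tau)g,h)|\leq\frac M{2\pi}\sum_{l,m}\int_{\mathcal C}|g_m^\delta|\,|h_l|\,|d\nu|\leq KM\|g\|\,\|h\|
\]
by \eqref{carl}, which is \eqref{b1}. Plancherel's theorem in $\tau$ gives
\[
\int_{\mathbb R}\|Hg\|^2d\tau=\frac1{2\pi}\int_Y\|\tilde Dg\|^2dy\leq KM^2\sum_m\int_{\mathcal C}\frac{|g_m^\delta|^2}{|\mu|\Re\nu}\,|d\nu| .
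\]
With \eqref{carl} and \eqref{three}, this is the first bound in \eqref{b2}. The bound for $H^*$ is obtained in the same way, with $h_l$ in place of $g_m^\delta$. For $\partial_xHg$, the weight $1/(|\mu|\Re\nu)$ is replaced by $|s|^2|\mu|/\Re\nu$. The last inequality in \eqref{three} then gives \eqref{b3}.
\end{proof}

\section{Proof of Lemma \ref{lem_crbc}}\label{app_crbc}
\begin{proof}
Let $a_*=\delta\eta/n$. By \eqref{nodes}, every interval $[a,2a]\subset[a_*,1]$ contains at least $n$ of the numbers $a_k$. Let $s$ and $\zeta$ satisfy \eqref{set}. Then
\begin{equation}\label{nulow}
|\nu|^2=|s||\zeta|\geq\frac{\eta|s|}d\geq\frac{\eta^2}d .
\end{equation}
We will find a number $a\leq1/2$ with two properties:
\begin{itemize}
\item[(i)] if $a_k\in[a,2a]$, then $|\alpha_k|\leq5d|\nu|$ and $\Re(\alpha_k\bar\nu)\geq|\nu|^2/6$;
\item[(ii)] if $a<a_*$, then $\delta\Re\nu\geq n/(8d)$.
\end{itemize}
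This suffices. If $a\geq a_*$, then by (i) at least $n$ of the quantities \eqref{factor} are bounded by $1-1/(54d^2)$, and the others by one. Hence $|r|\leq e^{-n/(108d^2)}$. If $a<a_*$, then $e^{-\delta\Re\nu}\leq e^{-n/(8d)}$ by (ii).

Suppose first that $\arg\zeta\leq\pi/6$. Then $-\pi/4<\arg\nu<\pi/3$, so $\Re\nu\geq|\nu|/2$. Take $a=\eta/(4\sqrt d\,|\nu|)$, which is at most $1/4$ by \eqref{nulow}. For $a_k\in[a,2a]$, \eqref{crbc} and \eqref{nulow} give
\[
\tfrac32\sqrt d\,|\nu|\leq\sigma_k\leq4\sqrt d\,|\nu|,\qquad a_k|s|\leq\tfrac12\sqrt d\,|\nu| .
\]
Since $\Re(\alpha_k\bar\nu)\geq\sigma_k\Re\nu$, (i) holds. If $a<a_*$, then $\delta|\nu|>n/(4\sqrt d)$, which gives (ii).

Suppose next that $\arg\zeta>\pi/6$. Then $|\zeta|\leq2\Im\zeta\leq2|s|$ by \eqref{set}, so $|\mu|\leq\sqrt2$. Also $-\pi/6<\arg\mu<\pi/4$, so $\Re\mu\geq|\mu|/\sqrt2$. Take $a=|\mu|/4$. For $a_k\in[a,2a]$,
\[
a_k|s|\leq\frac{|\nu|}2,\qquad\sigma_k\leq\frac{4\eta|s|}{|\nu|}\leq4d|\nu|,\qquad\Re(\alpha_k\bar\nu)\geq a_k|s|^2\Re\mu\geq\frac{|\nu|^2}{4\sqrt2},
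\]
which proves (i). Finally, \eqref{shift2} gives $\Re\nu\geq\Re\zeta/(2|\mu|)\geq\eta/(8da)$, and (ii) follows.
\end{proof}

\section{Proof of Lemma \ref{lem_aux}}\label{app_aux}
\begin{proof}
By symmetry it is enough to consider faces of the form $x=L$. For $L-\delta/2\leq x\leq L$, the function \eqref{gensol} equals
\[
Z\left(e^{-\nu(x-L)}+r_1e^{\nu(x-L)}\right),\qquad Z=\frac{g_1+q\beta_0}{2\mu}.
\]
With $\alpha_k'=a_k's+\sigma_k'$, define for $k=0,\dots,P$
\[
\tilde\psi_k=Z\prod_{i\leq k}\frac{\alpha_i-\nu}{\alpha_i'+\nu}\left(e^{-\nu(x-L)}-\prod_{i>k}\frac{(\alpha_i-\nu)(\alpha_i'-\nu)}{(\alpha_i+\nu)(\alpha_i'+\nu)}\,e^{\nu(x-L)}\right).
\]
Then $\tilde\psi_0=\tilde\psi$ and $\tilde\psi_P(L)=0$. Comparing the coefficients of the two exponentials shows that
\[
(\alpha_k+\partial_x)\tilde\psi_{k-1}=(\alpha_k'-\partial_x)\tilde\psi_k .
\]

By Lemma \ref{lem_shift}, $|\alpha_i'+\nu|\geq|\alpha_i'|$. Hence $|\alpha_i-\nu|/|\alpha_i'+\nu|\leq2+|\alpha_i|/|\alpha_i'|$, which is bounded for $\Re s\geq\eta$. Since $g$ is supported to the left of $L-\delta$, the integration by parts that led to \eqref{crude} also applies to $g_1e^{-\nu(x-L)}$. Thus $\tilde\psi_k$ satisfies \eqref{crude}, with a constant that may depend on the parameters. Its inverse Laplace transform in $\zeta$ solves $s\psi_\tau=\psi_{xx}$, vanishes at $\tau=0$, and satisfies \eqref{crude2}.

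For each face in $\mathcal F$, we replace the corresponding factor $E_j(\tau)$ in \eqref{rep} by this function, with $k$ equal to the index of that face. The argument in Appendix \ref{app_rep} gives smooth solutions of $(s^2-\Delta)\hat\phi_{\mathbf k}=0$. They are analytic and rapidly decaying in $s$, and they satisfy the transformed recursions in each index. Their inverse Laplace transforms in $s$ have the stated properties.
\end{proof}

\end{document}
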